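\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{priorwork*}{Prior Work}

\newcommand{\T}{\mathsf{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\AX}{\mathsf{AX}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hold}{\mathrm{Hold}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\dia}[1]{\langle #1\rangle}

\title{The Conditional Logic of Simulation Models\\ under Arbitrary Interventions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ibeling and Icard axiomatized conditionals over four classes of simulation programs, for unnested propositional formulas whose antecedents are conjunctions of literals. They asked how to treat arbitrary first-order interventions. We define such interventions and extend their completeness theorem, in all four classes, to arbitrary antecedents, nested consequents, and quantification over the objects of a simulation. The propositional logic has a finitary complete calculus and is $\mathsf{PSPACE}$-complete. For unnested formulas, a dichotomy identifies the constraint languages that keep satisfiability in $\mathsf{NP}$. The first-order calculus is complete relative to arithmetic, and no effective calculus exists: validity is $\Pi^0_1$-complete, already with monadic antecedents. If quantifiers may range over all tape addresses, validity stays $\Pi^0_1$-complete for always-halting programs and becomes equivalent to true arithmetic for the other two classes.
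\end{abstract}

\section{Introduction and Motivation}

A program that simulates some part of the world can answer hypothetical questions. One forces the hypothesis to stay true while the program runs, and inspects the result. Ibeling and Icard \cite{II18} turned this idea into a semantics for conditionals. Their main theorem gives complete axiom systems for all programs, for deterministic programs, for always-halting programs, and for programs with both properties. They also proved that satisfiability is $\mathsf{NP}$-complete.

The hypotheses covered by their theorem fix the values of finitely many named variables. Many hypotheses have another form: that at least one of two pumps is running, or that no two aircraft share a runway, however many aircraft the simulation creates. These constrain the state without fixing any variable. The conclusion of \cite{II18} puts the first-order extension first among its open directions, and identifies the meaning of complex interventions as the obstacle.

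We interpret a complex intervention by refusing exactly those writes that would violate it. For conjunctions of literals this is the original definition. We then prove three theorems, each covering all four classes. (1) Thm.~\ref{complete} axiomatizes the resulting propositional and first-order logics, with nested conditionals and quantification into conditionals. (2) Thm.~\ref{propcomplexity} classifies the complexity of propositional satisfiability. (3) Thm.~\ref{degrees} gives the exact degree of first-order validity, and so shows that the first-order calculus must have a non-effective part.

\section{Complex Antecedents}

In the logic of \cite{II18}, distinct antecedents are logically independent: a program can find out which variables are fixed and act accordingly. This fails for complex antecedents.

\begin{example}
Let $X_1$ and $X_2$ say that the first and second pump are running, and suppose that only the first is. If we require that \emph{at least} one pump run, a controller can start the second and then stop the first. If we require that \emph{exactly} one run, it can do neither. No controller can tell this requirement from one that fixes both pumps. Writing $\oplus$ for exclusive disjunction, we obtain the law
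\[
(X_1\land\neg X_2)\to\big([X_1\oplus X_2]\varphi\leftrightarrow[X_1\land\neg X_2]\varphi\big).
\]
It does not follow from the schemes of \cite{II18}, none of which relates inequivalent antecedents.
\end{example}

In general, a program is confined to one connected component of the set of states satisfying the antecedent. We shall see that the component and the starting point are exactly what the program can learn. A single rule of inference expresses this fact.

\begin{priorwork*}
The closest result is the main theorem of \cite{II18}. Later work added probabilities \cite{Ib18,II20}, and temporally ordered programs with a causal influence relation \cite{II19}. Halpern and Peters \cite{HP22} axiomatized generalized structural equation models with infinitely many variables. In these logics an intervention still assigns values to variables. For structural equations, Briggs \cite{Briggs} treats Boolean antecedents and nested consequents by reducing an antecedent to a set of value assignments (see also \cite{RS}), and Beckers, Halpern and Hitchcock \cite{BHH} use constraints to discard solutions. Neither approach enforces a constraint along an execution.

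We borrow several ideas. Suppressing forbidden actions is standard in run-time enforcement \cite{LBW}. The exploration in Lem.~\ref{realize} develops the toggling test of \cite{II18}. Our certificates are modal tableaux in the manner of Ladner \cite{Ladner}. Completeness relative to arithmetic is the notion of Cook \cite{Cook} and Harel \cite{Harel}. The facts we use about Boolean solution graphs come from \cite{GKMP,Schw}.
\end{priorwork*}

\section{Syntax}

Fix infinitely many predicate symbols of each arity, the nullary ones being $X_1,X_2,\dots$. An \emph{assertion} is a first-order formula with equality built from these and $0,1,+,\times,<$. Variables range over $\mathbb N$. An assertion is \emph{arithmetical} if it contains none of the predicate symbols.

A \emph{setting} $\sigma$ is a finite list of clauses $P(\bar u):=\delta_P$, for distinct predicates $P$ and assertions $\delta_P$. The clause binds $\bar u$, and other free variables of $\delta_P$ are parameters. The empty setting is $\varepsilon$. An \emph{antecedent} $\iota=(\sigma;\alpha)$ consists of a setting and an assertion $\alpha$, its \emph{constraint}. The language $\LL_1$ is
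\[
\varphi::=\beta\mid\neg\varphi\mid\varphi\land\varphi\mid\forall v\,\varphi\mid[\sigma;\alpha]\varphi ,
\]
where $\beta$ is an assertion. Read $[\sigma;\alpha]\varphi$ as `if $\sigma$ were applied and $\alpha$ then held true, $\varphi$ would result.' We write $\dia\iota\varphi$ for $\neg[\iota]\neg\varphi$. The \emph{depth} of a formula is the nesting depth of its conditionals. We need four fragments.
\begin{itemize}
\item $\LL_0$ is the propositional fragment, whose only atoms are $\top$ and the $X_i$, without quantifiers.
\item A formula is \emph{bounded} if each quantifier with a conditional in its scope has the form $\forall v(\beta\to\psi)$, where the assertion $\beta$ holds of finitely many $v$ whenever the predicates denote finite relations and the other variables are fixed.
\item A formula is \emph{pure} if it does not use $0,1,+,\times,<$.
\item A formula is \emph{sorted} if it is pure and bounded, with each such $\beta$ of the form $P(v)$.
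\end{itemize}
The sorted fragment already contains the whole first-order conditional language of a structure stored on the tape: let a predicate $E$ list the existing objects, and relativize all quantifiers to $E$. There is no bound on the number of objects, and a program may create and destroy them.

\section{Semantics}

The \emph{cells} of a one-way binary tape are the ground atoms $P(\bar n)$, in a fixed computable order. (For $\LL_0$ one may keep just the cells $X_i$, with no change to any proof.) As in \cite{II18}, only finitely many cells are nonzero. Thus a \emph{state} is a finite set of cells, and it determines a structure on $\mathbb N$. Two states are \emph{neighbors} if they differ in one cell. Paths and components refer to this graph. A \emph{model} $(\T,x)$ consists of a state and a possibly nondeterministic Turing machine, which works on this tape and may also have private work tapes.

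\begin{definition}[Intervention]\label{intervention}
Let $A$ be a set of states and $y\in A$. A \emph{run of $\T$ from $y$ under $A$} is an ordinary run on input $y$, except that a write which would take the tape out of $A$ leaves the cell unchanged. $\Out_\T(y,A)$ is the set of final tape states of the halting runs.
\end{definition}

This is the only possible definition if the constraint is to hold at every step, a write is to affect only its own cell, and harmless writes are to succeed.

Fix values for the variables. Let $\sigma(x)$ result from $x$ by simultaneously reinterpreting each $P$ in $\sigma$ as the relation that $\delta_P$ defines in $x$. Call $(\sigma;\alpha)$ \emph{executable} at $x$ if $\sigma(x)$ is finite and satisfies $\alpha$. Let $\|\alpha\|$ be the set of states satisfying $\alpha$. Then $(\T,x)\models[\sigma;\alpha]\varphi$ iff either $(\sigma;\alpha)$ is not executable at $x$, or
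\[
(\T,z)\models\varphi\quad\text{for all }z\in\Out_\T(\sigma(x),\|\alpha\|).
\]
The other clauses are classical. As in dynamic logic, an inner conditional runs $\T$ again on the output. A formula is \emph{valid} in a class if it holds in all its models under all values of the variables.

We separate $\sigma$ from $\alpha$ because a complex $\alpha$ can be made true in several ways. A one-place conditional is obtained by choosing one. For satisfiable propositional $\alpha$, the \emph{least repair} $\sigma_\alpha$ flips the set $d$ of atoms of $\alpha$ that makes $\alpha$ true and minimizes $\sum_{X_i\in d}2^i$. It is a setting, since the new values are Boolean functions of the old. For unsatisfiable $\alpha$ put $\sigma_\alpha=\varepsilon$. Define
\[
[\alpha]\varphi:=[\sigma_\alpha;\alpha]\varphi .
\]
For a consistent conjunction of literals this is exactly the conditional of \cite{II18}. Policies that admit several repairs, such as Winslett's \cite{Winslett}, are expressed by conjunctions of formulas $\beta\to[\sigma;\alpha]\varphi$, where $\beta$ says that $\sigma$ is admitted. In $\LL_1$, a bounded quantifier over codes of repairs does the same for any definable policy that admits finitely many at each state.

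\begin{lemma}\label{confine}
If $C$ is the component of $y$ in $A$, then $\Out_\T(y,A)=\Out_\T(y,C)\subseteq C$.
\end{lemma}
\begin{proof}
A neighbor of a state in $C$ lies in $A$ iff it lies in $C$. By induction on length, the runs from $y$ under $A$ and under $C$ coincide and stay in $C$.
\end{proof}

\section{Axiomatic Systems}

\begin{definition}
$\M$ is the class of all models, and $\M_{\det}$ the class of those with deterministic $\T$. $\M^\downarrow$ is the class of those where every run of $\T$, from every $y$ under every $A\ni y$, halts.\footnote{Soundness needs only one halting run for each executable antecedent of the language in use. So Thm.~\ref{complete} also holds if halting is required only under those antecedents, as in \cite{II18}.} Finally $\M^\downarrow_{\det}=\M^\downarrow\cap\M_{\det}$.
\end{definition}

The axioms use three abbreviations for assertions.
\begin{itemize}
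\item $\beta^\sigma$ says that $\sigma(x)$ is finite and satisfies $\beta$. It is formed by substitution, with finiteness expressed using $<$.
\item $\sigma\approx\tau$ says that $\sigma(x)=\tau(x)$.
\item $\nabla\beta$ says that $\beta$ holds at $x$ and at all its neighbors. It conjoins $\beta$ with $\forall\bar w\,\beta^{P(\bar u):=P(\bar u)\oplus(\bar u=\bar w)}$ for each $P$ in $\beta$.
\end{itemize}
Within $\LL_0$, all three are propositional formulas.

\begin{definition}
$\AX_0$ is the following system over $\LL_0$, where $\alpha,\theta$ are assertions.
\begin{align*}
\textsf{PC}.\quad&\text{Tautologies and modus ponens}\\
\textsf{Nec}.\quad&\text{From }\varphi\text{ infer }[\iota]\varphi\\
\textsf{K}.\quad&[\iota](\varphi\to\psi)\to([\iota]\varphi\to[\iota]\psi)\\
\textsf{R}.\quad&[\sigma;\alpha]\alpha\\
\textsf{Exec}.\quad&\neg(\alpha^\sigma)\to[\sigma;\alpha]\bot\\
\textsf{Set}.\quad&\sigma\approx\tau\to([\sigma;\alpha]\varphi\leftrightarrow[\tau;\alpha]\varphi)\\
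\textsf{Inv}.\quad&\text{From }\theta\to\alpha\land\nabla(\alpha\to\theta)\text{ infer }\theta^\sigma\to([\sigma;\alpha]\varphi\leftrightarrow[\sigma;\theta]\varphi)
\end{align*}
$\AX_1$ has the same schemes over $\LL_1$, together with:
\begin{align*}
\textsf{FO}.\quad&\text{First-order logic with equality, and the induction scheme, for all formulas}\\
\textsf{As}.\quad&\text{All valid assertions}\\
\textsf{Rig}.\quad&\rho\to[\iota]\rho\quad\text{for arithmetical }\rho\\
\textsf{BF}.\quad&\forall v[\iota]\varphi\to[\iota]\forall v\,\varphi\quad\text{for }v\text{ not free in }\iota
\end{align*}
The two optional axioms are
\[
\textsf{F}.\ \ \dia\iota\varphi\to[\iota]\varphi\qquad\qquad\textsf{D}.\ \ \alpha^\sigma\to\dia{\sigma;\alpha}\top .
\]
\end{definition}

From now on $\M^\dagger$ is any one of the four classes. $\AX_i^\dagger$ extends $\AX_i$ by \textsf{F} if the class is deterministic, and by \textsf{D} if it is halting.

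\begin{theorem}\label{complete}
With respect to $\M^\dagger$:
\begin{enumerate}
\item[(a)] $\AX_0^\dagger$ is sound and complete for $\LL_0$.
\item[(b)] $\AX_1^\dagger$ is sound for $\LL_1$ and proves every valid bounded formula.
\end{enumerate}
\end{theorem}

\begin{proof}
The premise of \textsf{Inv} says that $\|\theta\|$ is a union of components of $\|\alpha\|$, so the rule is sound by Lem.~\ref{confine}. \textsf{Nec} is sound because each class is closed under changing the state. \textsf{FO}, \textsf{Rig} and \textsf{BF} are sound because the domain and its arithmetic do not depend on the state. Call a set of outputs \emph{admissible} if it has at most one element in a deterministic class, and at least one in a halting class. Output sets are admissible, which gives \textsf{F} and \textsf{D}. The remaining axioms are immediate.

Completeness takes three steps. Lem.~\ref{realize} shows that any finite behavior allowed by Lem.~\ref{confine} occurs. Lem.~\ref{cert} uses this to characterize satisfiability by finite certificates. Lems.~\ref{derive0} and \ref{derive1} show that the calculi prove the need for a certificate.

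\begin{lemma}\label{realize}
Let $(y_i,C_i)$ be finitely many distinct pairs, where $C_i$ is a connected set of states containing $y_i$. Let each $Z_i\subseteq C_i$ be finite and admissible. Then some machine $\T$ of the class $\M^\dagger$, with no work tape and visiting only a fixed finite set of cells, has $\Out_\T(y_i,C_i)=Z_i$ for all $i$.
\end{lemma}
\begin{proof}
Choose a path in $C_i$ from $y_i$ to each $z\in Z_i$. Whenever $C_i\not\subseteq C_j$, also choose a path in $C_i$ from $y_i$ to a state outside $C_j$. Let $W$ be a finite initial segment of the tape that includes every $y_i$ and every state on these paths. Let $D_i$ be the component of $y_i$ in $C_i\cap\wp(W)$. Then $Z_i\subseteq D_i$, and the pairs $(y_i,D_i)$ are distinct.

The machine reads the contents $u$ of $W$. By depth-first search it then finds the set $D$ of contents of $W$ that it can reach by flipping cells of $W$. To test an edge, it tries the flip and reads the cell again. Backtracking always succeeds, since it returns to a state that satisfied the constraint. All records fit in the finite control.

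If $(u,D)=(y_i,D_i)$, the machine chooses $z\in Z_i$, walks to $z$ inside $D$, and halts; if $Z_i=\varnothing$, it loops instead. If $(u,D)$ is not listed, it halts. This gives the required outputs. The machine is deterministic if every $|Z_i|\le1$. Under any constraint the search ends and no step of the walk is refused, so the machine always halts if no $Z_i$ is empty.
\end{proof}

Call these \emph{table machines}. Each is specified by $W$ and a finite table, so those of each class can be listed effectively.

Fix a bounded formula $\varphi$; this includes the case $\varphi\in\LL_0$. Let $V$ be its set of predicates and $\bar v$ the list of its variables. A \emph{$V$-state} contains only cells of predicates in $V$, and $x|V$ is the $V$-part of a state $x$. Let $\psi_1,\dots,\psi_m$ be the subformulas of $\varphi$ and their negations, where we do not look inside assertions or antecedents. An \emph{instance} is a pair $(j,\bar n)$, standing for $\psi_j$ with values $\bar n$ for $\bar v$. We write instances as formulas.

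Let $\Gamma$ be a finite set of instances and $x$ a $V$-state. The \emph{closure} $\mathrm{cl}(\Gamma,x)$ is obtained by repeatedly decomposing instances other than assertions and conditionals. From $\neg\psi$ we add $\psi$; from $\psi\land\psi'$ we add both conjuncts; and from $\forall v(\beta\to\psi)$ we add $\psi[n/v]$ for every $n$ with $x\models\beta[n/v]$. By boundedness the closure is finite. A set $H$ with $\Gamma\subseteq H\subseteq\mathrm{cl}(\Gamma,x)$ is \emph{coherent} if, among instances in the closure:
\begin{itemize}
\item an assertion is in $H$ iff it is true at $x$;
\item a decomposed negation is in $H$ iff its part is not, and any other decomposed instance is in $H$ iff all its parts are;
\item every conditional whose antecedent is not executable at $x$ is in $H$.
\end{itemize}
The \emph{arena} at $x$ of a conditional with executable antecedent $(\sigma;\alpha)$ is the pair $(y,C)$, where $y=\sigma(x)$ and $C$ is the component of $y$ among the $V$-states satisfying $\alpha$. For each arena $a$ of a conditional in the closure, put
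\[
H_a^+=\{\psi:[\iota]\psi\in H\text{ has arena }a\},\qquad
H_a^-=\{\neg\psi:[\iota]\psi\in\mathrm{cl}(\Gamma,x)\setminus H\text{ has arena }a\}.
\]
The \emph{demands} at $a$ are as follows.
\begin{enumerate}
\item[(i)] If $H_a^-\ne\varnothing$ and the class is $\M$ or $\M^\downarrow$: the sets $H_a^+\cup\{\psi\}$, for $\psi\in H_a^-$.
\item[(ii)] If $H_a^-\ne\varnothing$ and the class is deterministic: the single set $H_a^+\cup H_a^-$.
\item[(iii)] If $H_a^-=\varnothing$: the single set $H_a^+$ in a halting class, and no set otherwise.
\end{enumerate}
Say that $\Gamma$ is \emph{certified} at $x$ if there is a coherent $H$ such that each demand at each arena $(y,C)$ is certified at some state of $C$. This is a recursion on the maximum depth of a set, which is smaller for a demand than for $\Gamma$.

\begin{lemma}\label{cert}
$\Gamma$ is certified at $x$ iff it holds in some $(\T,x')\in\M^\dagger$ with $x'|V=x$. In that case $\T$ can be taken to be a table machine.
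\end{lemma}
\begin{proof}
Cells outside $V$ are unaffected by the settings of $\varphi$, and can be flipped freely under its constraints. So if $x'|V=x$, a conditional with arena $(y,C)$ at $x$ starts, when evaluated at $x'$, from $y\cup(x'\setminus x)$ in the component $\widehat C=\{z:z|V\in C\}$.

Suppose $\Gamma$ holds in $(\T,x')$, and let $H$ consist of the true instances in the closure. It is coherent. By Lem.~\ref{confine}, all conditionals with arena $(y,C)$ have the same admissible output set, contained in $\widehat C$. In each of (i)--(iii), every demand therefore holds at some output $z$. By induction it is certified at $z|V\in C$.

Conversely, unfold a certification into a finite tree. Each node $n$ carries $\Gamma_n$, $x_n$ and $H_n$, and has one child for each demand at each arena. Give the nodes distinct nullary tags $Y_n\notin V$, and put $\hat x_n=x_n\cup\{Y_n\}$. For each node $n$ and each of its arenas $(y,C)$, prescribe for the pair $(y\cup\{Y_n\},\widehat C)$ the outputs $\hat x_k$, where $k$ ranges over the children of $n$ at that arena. The pairs are distinct and the output sets admissible, so Lem.~\ref{realize} supplies a machine $\T$.

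We show from the leaves upward that an instance in $\mathrm{cl}(\Gamma_n,x_n)$ holds in $(\T,\hat x_n)$ iff it lies in $H_n$. By coherence it suffices to check conditionals $[\iota]\psi$ with executable antecedent. If one lies in $H_n$, then $\psi$ belongs to every demand at its arena, so it holds at every output. If not, then $\neg\psi$ belongs to some demand, so it holds at some output.
\end{proof}

\begin{lemma}\label{derive0}
Let $\varphi\in\LL_0$, and let $c_\Gamma$ be a propositional formula over $V$ defining the $V$-states at which $\Gamma$ is certified. Then $\AX_0^\dagger\vdash\bigwedge\Gamma\to c_\Gamma$.
\end{lemma}
\begin{proof}
Let $\chi_x$ be the conjunction of literals describing the $V$-state $x$. For an arena $a=(y,C)$, let $\sigma_a$ set the atoms of $V$ as in $y$, let $\theta_a$ define $C$, and write $[a]$ for $[\sigma_a;\theta_a]$. If $[\sigma;\alpha]\psi$ has arena $a$ at $x$, then $\theta_a\to\alpha\land\nabla(\alpha\to\theta_a)$ and $\chi_x\to\theta_a^\sigma\land(\sigma\approx\sigma_a)$ are tautologies. Hence \textsf{Inv} and \textsf{Set} give
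\begin{equation}\label{transfer0}
\chi_x\to([\sigma;\alpha]\psi\leftrightarrow[a]\psi).
\end{equation}

We use induction on depth. By \textsf{PC} it suffices to refute
\[
\eta=\chi_x\land\bigwedge H\land\bigwedge\{\neg\psi:\psi\in\mathrm{cl}(\Gamma,x)\setminus H\}
\]
whenever $\Gamma$ is not certified at $x$ and $\Gamma\subseteq H\subseteq\mathrm{cl}(\Gamma,x)$. If $H$ is not coherent, $\eta$ is refuted by \textsf{PC}, or by \textsf{Exec} with \textsf{Nec} and \textsf{K}.

Otherwise some demand $\Delta$ at some $a=(y,C)$ is certified nowhere in $C$. By \eqref{transfer0}, $\eta$ implies $[a]\psi$ for $\psi\in H_a^+$ and $\dia a\psi$ for $\psi\in H_a^-$. So $\eta$ implies $\dia a\bigwedge\Delta$ by normal modal reasoning, using \textsf{F} in case (ii) and \textsf{D} in case (iii). By the induction hypothesis and \textsf{R}, it implies $\dia a(\theta_a\land c_\Delta)$. But $\theta_a\land c_\Delta$ is contradictory, so \textsf{Nec} refutes $\eta$.
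\end{proof}

If $\varphi\in\LL_0$ is valid, then $c_{\{\neg\varphi\}}$ is contradictory by Lem.~\ref{cert}, and Lem.~\ref{derive0} yields $\vdash\varphi$. This proves (a).

For (b) there are infinitely many states and arenas, so we must argue about them uniformly inside the calculus. Code $V$-states, instances, and finite sets by numbers. An arena is determined by its starting state and an instance of a conditional; name it by the least code of such a pair.

The truth of a fixed assertion at a coded state is arithmetical. So is the existence of a path of such states. Also, `the current $V$-part has code $k$' is an assertion. Hence closures, coherence, arenas and demands are all expressible by assertions. By recursion on $d$, so is
\[
\Cert_d(s):\quad\text{`if $s$ is a set of instances of depth at most $d$, it is certified at the current $V$-part.'}
\]
There are also a setting $\sigma_a$ and an assertion $\theta_a$, now with a \emph{variable} $a$ as parameter, such that when $a$ names $(y,C)$, the setting $\sigma_a$ resets the $V$-part to $y$ and $\theta_a$ says that the $V$-part lies in $C$. Again write $[a]$ for $[\sigma_a;\theta_a]$. All auxiliary variables are chosen outside $\bar v$. Put
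\[
\Hold_d(s):=\bigwedge_{j:\ \mathrm{depth}(\psi_j)\le d}\forall\bar v\,\big((j,\bar v)\in s\to\psi_j\big).
\]

\begin{lemma}\label{derive1}
For every $d$, $\AX_1^\dagger\vdash\Hold_d(s)\to\Cert_d(s)$.
\end{lemma}
\begin{proof}
We first derive two auxiliary theorems. For $\psi_k=[\sigma;\alpha]\psi$, let the assertion $\mathrm{Ar}_k(\bar v,a)$ say that $(k,\bar v)$ has arena $a$ at the current $V$-part. Let the arithmetical formula $\rho(\bar v,a)$ say that $a$ names an arena whose set $C$ is a component of the $V$-states satisfying $\alpha$. Put $\theta=\theta_a\land\rho$. The assertions
\[
\theta\to\alpha\land\nabla(\alpha\to\theta),\qquad
\theta\to\theta_a\land\nabla(\theta_a\to\theta),\qquad
\mathrm{Ar}_k\to\theta^\sigma\land(\sigma\approx\sigma_a)
\]
are valid. Two uses of \textsf{Inv} and one of \textsf{Set} give
\begin{equation}\label{transfer1}
\mathrm{Ar}_k(\bar v,a)\to([\sigma;\alpha]\psi\leftrightarrow[a]\psi).
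\end{equation}
Next, by \textsf{Rig} applied to $(j,\bar v)\notin p$, the formula $(j,\bar v)\in p\to[a]\psi_j$ implies $[a]((j,\bar v)\in p\to\psi_j)$. So for every $e$, \textsf{BF} and \textsf{K} give
\begin{equation}\label{collect}
\Big(\bigwedge_j\forall\bar v\,\big((j,\bar v)\in p\to[a]\psi_j\big)\Big)\to[a]\Hold_e(p).
\end{equation}

For $d=0$ the lemma is an instance of \textsf{As}. Let $d>0$. We reason in the calculus, applying \textsf{Nec} only to theorems. Assume $\Hold_d(s)$, where $s$ is a set of instances of depth at most $d$. By \textsf{As}, its closure at the current $V$-part has a code $c$. For any formula $\xi$, induction on $n$ proves $\exists h\forall w(w\in h\leftrightarrow w<n\land\xi(w))$. Take $n$ above all members of $c$, and let $\xi(w)$ be $w\in c\land\bigvee_j\exists\bar v(w=(j,\bar v)\land\psi_j)$. We obtain $h\subseteq c$ such that, for every $j$,
\begin{equation}\label{truthset}
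\forall\bar v\,\big((j,\bar v)\in c\to((j,\bar v)\in h\leftrightarrow\psi_j)\big).
\end{equation}
Then $s\subseteq h$, by $\Hold_d(s)$. Each coherence condition splits into finitely many cases according to $j$. The first two follow from \eqref{truthset} and the definition of closure by first-order logic, and the third follows using \textsf{Exec}. So $h$ is coherent.

Let $a$ be the arena of a conditional in $c$, and let $p,q$ code $h_a^+,h_a^-$. If $(j,\bar v)\in p$, then for one of the finitely many $k$ with $\psi_k$ of the form $[\iota]\psi_j$, we have $(k,\bar v)\in h$ and $\mathrm{Ar}_k(\bar v,a)$. Thus $[a]\psi_j$, by \eqref{truthset} and \eqref{transfer1}. Hence $[a]\Hold_{d-1}(p)$ by \eqref{collect}. In the same way, $(j,\bar v)\in q$ implies $\dia a\psi_j$.

Let $t$ code a demand at $a$. We derive $\dia a\Hold_{d-1}(t)$. In each case \textsf{Rig} carries the equation defining $t$ under $[a]$.
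\begin{enumerate}
\item[(i)] Here $t=p\cup\{(j,\bar v)\}$ with $(j,\bar v)\in q$. Combine $[a]\Hold_{d-1}(p)$ with $\dia a\psi_j$.
\item[(ii)] Here $t=p\cup q$. By \textsf{F} and \eqref{collect} we have $[a]\Hold_{d-1}(q)$, and $q\neq\varnothing$ gives $\dia a\top$.
\item[(iii)] Here $t=p$, and \textsf{D} gives $\dia a\top$.
\end{enumerate}
The induction hypothesis and \textsf{R} now give $\dia a(\theta_a\land\Cert_{d-1}(t))$.

Let the arithmetical formula $\nu(a,t)$ say that $a$ names an arena $(y,C)$ and that $t$ is a set of instances of depth below $d$ certified nowhere in $C$. Then $\nu\to\neg(\theta_a\land\Cert_{d-1}(t))$ is in \textsf{As}, and $\nu\to[a]\nu$ is in \textsf{Rig}. Therefore $\neg\nu$. So $h$ is coherent and each of its demands is certified in its arena. By \textsf{As}, $\Cert_d(s)$ follows.
\end{proof}

Finally let $\varphi$ be valid and of depth $d$, with $\neg\varphi=\psi_j$. By Lem.~\ref{cert}, the assertion $s=\{(j,\bar v)\}\to\neg\Cert_d(s)$ is valid. By \textsf{As} and the equality axioms, such an $s$ exists, and $\neg\varphi$ implies $\Hold_d(s)$ for it. Lem.~\ref{derive1} yields $\vdash\varphi$.
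\end{proof}

Since table machines suffice in Lem.~\ref{cert}, the theorem also holds for the finite-state machines of each class. For the one-place conditional, just one new rule is needed.

\begin{corollary}\label{onerule}
Consider the propositional language with nested conditionals $[\alpha]\varphi$ and arbitrary Boolean $\alpha$. A sound and complete system for $\M^\dagger$ consists of \textsf{PC}, \textsf{Nec}, \textsf{K}, \textsf{R} and the rule
\[
\text{from }\theta\to\alpha\land\nabla(\alpha\to\theta)\text{ infer }\theta^{\sigma_\alpha}\to([\alpha]\varphi\leftrightarrow[\theta]\varphi),
\]
with \textsf{F} in the deterministic classes, and $\dia\alpha\top$ for satisfiable $\alpha$ in the halting classes.
\end{corollary}
\begin{proof}
If $\theta$ implies $\alpha$ and $\sigma_\alpha(x)\models\theta$, then $\sigma_\theta(x)=\sigma_\alpha(x)$. So the rule is sound. In Lem.~\ref{derive0}, use $[\theta_a]$ for $[a]$. The rule gives \eqref{transfer0} directly. \textsf{Exec} is needed only for unsatisfiable $\alpha$, where it follows from \textsf{R}.
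\end{proof}

Distinct consistent conjunctions of literals define distinct connected sets. For such antecedents we may take $\theta_a=\alpha$, and the new rule is never used. This recovers the completeness theorem of \cite{II18}. In the other direction, boundedness cannot be dropped from Thm.~\ref{complete}(b).

\begin{proposition}\label{sharp}
The formula $\dia{P(u):=\bot;\top}X_1\to\exists w\,\dia{P(u):=(u=w);\top}X_1$ is valid in $\M$, but is provable in no $\AX_1^\dagger$.
\end{proposition}
\begin{proof}
A halting run leaves some cell $P(w)$ unvisited, which gives validity. The soundness proof used only Lem.~\ref{confine} and admissibility. Both hold for the following output function. Let $y'$ be $y$ with $X_1$ made true if $P$ is empty in $y$, and false otherwise. Put $\Out(y,A)=\{y'\}$ if $y'\in A$, and $\Out(y,A)=\{y\}$ if not. This function falsifies the formula.
\end{proof}

\section{Computational Complexity}

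Let $S$ be a finite set of Boolean relations. An \emph{$S$-formula} is a conjunction of relations from $S$, applied to atoms and constants. Let $S'$ consist of the relations in $S$ and those obtained from them by identifying variables. $S$ is \emph{safely tight} if one of the following holds: every component of every relation in $S'$ is definable in 2-CNF; no relation in $S'$ yields binary OR by substituting constants; or none yields binary NAND in this way. Examples are sets of 2-CNF relations, of Horn relations, and of affine relations.

We use the following theorem of Gopalan et al.\ \cite{GKMP}, as corrected by Schwerdtfeger \cite{Schw}. If $S$ is safely tight, every component of an $S$-formula in $n$ atoms has diameter $O(n)$. Otherwise it is $\mathsf{PSPACE}$-complete to decide whether two given solutions of an $S$-formula are connected.

\begin{theorem}\label{propcomplexity}
Satisfiability of $\LL_0$-formulas in $\M^\dagger$ is $\mathsf{PSPACE}$-complete. For formulas of depth at most one whose constraints are $S$-formulas, it is $\mathsf{NP}$-complete if $S$ is safely tight, and $\mathsf{PSPACE}$-complete otherwise.
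\end{theorem}
\begin{proof}
By Lem.~\ref{cert} we must decide whether $\{\varphi\}$ is certified somewhere. Membership in a component is decidable in polynomial space by Savitch's theorem, and hence so is equality of arenas. Follow the recursive definition of certification, cycling through the possible states and sets $H$. The recursion has depth at most $|\varphi|$, and each level uses polynomial space.

For hardness, let $y,z$ be solutions of $\alpha$. By Lems.~\ref{confine} and \ref{realize}, $\chi_y\land\dia{\varepsilon;\alpha}\chi_z$ is satisfiable iff they are connected. This gives both $\mathsf{PSPACE}$ lower bounds. $\mathsf{NP}$-hardness holds without any conditionals.

Now let $S$ be safely tight and $\varphi$ have depth at most one. Guess $x$, a coherent $H$, and a partition of the executable conditionals into blocks, each with a common starting state. For any two conditionals in different blocks with the same starting state, guess a path from that state which stays inside one constraint and ends outside the other. Form the demands of each block as if it were an arena. For each demand, guess a state satisfying it and, for every constraint in the block, a path to it from the starting state inside that constraint. All paths are to have length $O(|V|)$, so the guesses can be checked in polynomial time.

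If $\{\varphi\}$ is certified, the partition by arenas succeeds. Indeed, if two components through $y$ differ, a shortest path from $y$ to a state in only one of them must leave the other constraint. All the required paths are short by the diameter bound. Conversely, suppose a guess succeeds. Conditionals with the same arena then lie in the same block. By (i)--(iii), each demand of an arena is contained in a demand of its block, and the guessed state for the latter lies in the arena's component. So $\{\varphi\}$ is certified.
\end{proof}

The $\mathsf{NP}$ bound of \cite{II18} is the case $S=\{\{0\},\{1\}\}$. We turn to first-order formulas. To keep the lower bounds from being inherited from arithmetic, we consider pure ones.

\begin{theorem}\label{degrees}
\leavevmode
\begin{enumerate}
\item[(a)] Validity of sorted formulas in $\M^\dagger$ is $\Pi^0_1$-complete. Hardness holds with a single conditional, predicates of arity at most one, and no quantification into the conditional.
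\item[(b)] Validity of all pure formulas is $\Pi^0_1$-complete in $\M^\downarrow$ and $\M^\downarrow_{\det}$. In $\M$ and $\M_{\det}$ it is many-one equivalent to true first-order arithmetic.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{clocked} machine is one that is forced to halt after a specified number of steps.

\begin{lemma}\label{check}
Truth of a pure formula in $(\T,x)$, at given values of the variables, is decidable when $\T$ is a table machine or a clocked machine.
\end{lemma}
\begin{proof}
$\T$ visits only a known finite set $W$ of cells. Permutations of $\mathbb N$ that fix the numbers occurring in $W$ act on states, commute with runs, and preserve truth of pure formulas. So a quantifier need only be tested on the numbers in $W$, in the current state and in the variable assignment, and on one further number.

Similarly, by symmetry, the relation defined by a pure $\delta_P(\bar u)$ is finite iff its tuples use only parameters and numbers occurring in the current extensions of the predicates of $\delta_P$. This can be tested with $|\bar u|$ further numbers. Thus constraints and executability are decidable, and starting states are computable. From each starting state only finitely many configurations are reachable, so the outputs are computable too. Now recurse on the formula.
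\end{proof}

By Lems.~\ref{cert} and \ref{check}, satisfiability of sorted formulas is recursively enumerable. This is the upper bound in (a).

\smallskip\noindent\emph{Hardness in (a).}
Halting of deterministic two-counter machines from zero counters is $\Sigma^0_1$-complete \cite{Minsky}. By determinism, two configurations one step apart either both lead to halting or both do not. So the machine halts iff its initial configuration is connected to a halting one when the direction of steps is ignored; this observation goes back to Post \cite{Post}. We may therefore treat a decrement as a reversed increment.

Use unary predicates $P_1,Q_1,P_2,Q_2,M$, and let $e_i$ say that $P_i=Q_i$. Build a finite graph $G$ whose nodes carry assertions. Each program location is a node carrying $e_1\land e_2\land M=\varnothing$. A transition from $p$ to $q$ on a zero value of counter $i$ becomes a path $p,t_0,q$. An increment of counter $i$ becomes a path $p,t_1,t_2,t_3,q$. The new nodes carry:
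\begin{align*}
t_0&:\ e_1\land e_2\land M=\varnothing\land P_i=\varnothing, &
t_1&:\ e_1\land e_2\land|M|\le1\land M\cap P_i=\varnothing,\\
t_2&:\ e_{3-i}\land|M|=1\land P_i\setminus M=Q_i\setminus M, &
t_3&:\ e_1\land e_2\land|M|\le1\land M\subseteq P_i.
\end{align*}
Give each node a nullary atom, and call the node \emph{active} when its atom is true. Let $\alpha$ say that the active nodes form a single node or an edge of $G$, and that their assertions hold. This is a pure monadic sentence.

In an $\alpha$-state, each active node represents a configuration. Its location is the node itself for a location node, $p$ for $t_0,t_1,t_2$, and $q$ for $t_3$. Its counters are $|P_1|$ and $|P_2|$, except that at $t_2$ counter $i$ is $|P_i\setminus M|$.

Neighboring $\alpha$-states share an active node, and it represents the same configuration in both. Indeed, $e_i$ prevents every flip of $P_i$ or $Q_i$, and at $t_2$ the only cells of the five predicates that can flip are $P_i(n)$ and $Q_i(n)$ with $M=\{n\}$. Two nodes active together represent equal configurations, except on the edges $t_0q$ and $t_2t_3$, where the configurations are one step apart. So every $\alpha$-path yields an undirected path of configurations.

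Conversely, each step can be carried out by an $\alpha$-path. To cross an edge of $G$, activate its far end and then deactivate its near end. For an increment, put a number $n\notin P_i$ into $M$ at $t_1$, flip $P_i(n)$ and $Q_i(n)$ at $t_2$, and empty $M$ at $t_3$. For a decrement, do the reverse with any $n\in P_i$.

Let $\chi$ say that only the initial location is active and that the five predicates are empty. By Lems.~\ref{confine} and \ref{realize}, $\chi\land\dia{\varepsilon;\alpha}X_{\mathrm{halt}}$ is satisfiable in $\M^\dagger$ iff the machine halts.

\smallskip\noindent\emph{The halting classes in (b).}
Hardness follows from (a). The upper bound rests on a compactness argument.

\begin{lemma}\label{clock}
For each machine $\T$ of the class $\M^\downarrow$ and each $k$, there is an $N$ bounding the length of all runs from states with at most $k$ nonzero cells, under all constraints.
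\end{lemma}
\begin{proof}
Otherwise there is, for each $n$, a run of length at least $n$ from some $y_n$ under some $A_n$, with $|y_n|\le k$. Pass to a subsequence on which each cell of $y_n$ is eventually constant, and on which the truth value of $y_n\triangle d\in A_n$ is eventually constant for each finite set $d$ of cells. The limit $y$ has at most $k$ cells, so it is a state. Let $A$ consist of those $y\triangle d$ for which the eventual value is true. Then $y\in A$.

The first $t$ steps of a run depend only on the first $t+1$ cells and on the sets $d$ of such cells. So there are arbitrarily long runs from $y$ under $A$. By K\"onig's lemma there is an infinite one, a contradiction.
\end{proof}

Suppose that a pure $\varphi$ holds in $(\T,x)\in\M^\downarrow$. By the proof of Lem.~\ref{check}, the size of a finite $\sigma(x)$, for $\sigma$ in $\varphi$, is bounded in terms of $|x|$ and $\varphi$, whatever the parameters. Lem.~\ref{clock} then bounds the lengths of the runs for the outermost conditionals, and hence the sizes of their outputs. Repeating this through the depth of $\varphi$, we get one bound on all runs consulted in evaluating $\varphi$. So $\varphi$ holds for a clocked version of $\T$, which is deterministic if $\T$ is. All clocked machines are halting, so satisfiability is recursively enumerable by Lem.~\ref{check}.

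\smallskip\noindent\emph{The other classes in (b).}
Truth of $\varphi$ in $(\T,x)$ is arithmetical in codes for $\T$ and $x$, by a formula computable from $\varphi$. So validity reduces to true arithmetic.

For the converse, let $\iota_w=(P(u):=(u=w);\top)$, and write $\{w\}\beta$ for $\dia{\iota_w}\top\land[\iota_w]\beta$. With further predicates $L,R_+,R_\times$, define
\[
u\prec w:=\{w\}L(u),\qquad\mathrm{Add}(u,v,w):=\{w\}R_+(u,v),\qquad\mathrm{Mul}(u,v,w):=\{w\}R_\times(u,v).
\]
Let $\mathrm{Std}$ say that $\prec$ is a strict linear order with a least element and successors, and that $\mathrm{Add}$ and $\mathrm{Mul}$ are graphs of total functions obeying the recursion equations for the positive integers, with the least element as $1$.

Outputs are finite, so every element has finitely many $\prec$-predecessors. In a model of $\mathrm{Std}$ the order therefore has type $\omega$, and the defined structure is the standard one. Moreover $\mathrm{Std}$ has a deterministic model. Take the empty state, and a machine that searches for a true cell $P(w)$ and then writes the three appropriate finite relations, reading each number $n$ as $n+1$. Hence a sentence about the positive integers is true iff $\mathrm{Std}$ validly implies its translation.
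\end{proof}

By (a), no recursively enumerable system is sound and complete even for the monadic sorted formulas. Some non-effective ingredient such as \textsf{As} is thus unavoidable in Thm.~\ref{complete}(b).

\section{Conclusion and Future Work}

The completeness theorem of \cite{II18} extends to arbitrary Boolean and first-order antecedents, to nested consequents, and to quantification over the objects of a simulation. The essential new principle is \textsf{Inv}: a program cannot be affected by the parts of a constraint that it cannot reach.

For quantification over all tape addresses we have determined the degree of validity, but have not given a calculus. Prop.~\ref{sharp} shows that one would have to express that a halting run inspects only finitely many cells. It would also be of interest to combine complex interventions with probabilities \cite{Ib18}, or with the temporally ordered programs of \cite{II19}, which cannot carry out the exploration in Lem.~\ref{realize}.

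\end{document}
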